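\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ii}{\mathrm{i}}

\title{Coefficients and Convergence of Higher $q$-Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burcroff, Ovenhouse, Schiffler, and Zhang showed that their higher $q$-continued fractions
stabilize to formal power series at irrational numbers. We find the largest possible absolute value
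of each coefficient of these series, over all real $x\ge1$ and all levels $m$. It follows that the
series all converge for $|q|\le(3-\sqrt5)/2$, and that this radius is optimal. This extends to
every $m$ the dominance theorem of Etingof and Ovsienko for $q$-real numbers. We also show that
the radius is at least $2/5$ when $m\ge2$, and that the golden ratio does not minimize it when $m=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the size of the coefficients of \emph{higher $q$-continued fractions}. These were
introduced by Burcroff, Ovenhouse, Schiffler, and Zhang \cite{BOSZ}, and they depend on a level
$m\ge1$. At $q=1$ they give the higher continued fractions of \cite{MOSZ}, and at $m=1$ they give
the $q$-rational numbers $[x]_q$ of Morier-Genoud and Ovsienko \cite{MGO20}. We first recall the
definition and what is known, and then state our results.

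A rational number $x=[a_1,\dots,a_n]\ge1$ determines a border strip $\calG=\calG[a_1,\dots,a_n]$.
Let $\Omega_m(\calG,q)$ be the generating function of the $P$-partitions (reverse plane partitions)
of $\calG$ with parts at most $m$, counted by the sum of their parts. For $0\le i\le m$, let $v_i$
be the contribution of those whose first box contains a number at most $i$. Then
\[ r^q_{i,m}(x):=v_i/v_0. \]
The stabilization theorem \cite[Theorem B]{BOSZ} says that when rational numbers tend to an
irrational number $x$, every Taylor coefficient of this quotient is eventually constant. This defines
$r^q_{i,m}(x)\in\mathbb{Z}[[q]]$ for all real $x\ge1$. The theorem is formal: it does not bound the
coefficients, or say that the series converges at any $q\neq0$.

For $m=1$, where stabilization was proved in \cite{MGO22}, these questions were settled recently.
Let $\varphi=(1+\sqrt5)/2$, and let $\kappa_k$ be the absolute value of the coefficient of $q^k$ in
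\[ [\varphi]_q=1+q^2-q^3+2q^4-4q^5+8q^6-17q^7+37q^8-82q^9+185q^{10}-\cdots. \]
This series has radius of convergence $\rho:=(3-\sqrt5)/2\approx0.382$. Leclere, Morier-Genoud,
Ovsienko, and Veselov conjectured that no $[x]_q$ has a smaller radius \cite{LMOV}. The rational case
was proved in \cite{EGMS}, and Etingof obtained the lower bound $2-\sqrt3$ in general \cite{Eti}.
Etingof and Ovsienko then proved the conjecture by showing that, for $1<x<2$, the coefficient of $q^k$
in $[x]_q$ has absolute value at most $\kappa_k$ \cite[Theorem 1.2]{EO}. For $m\ge2$ we know of no
earlier result on convergence; the later paper \cite{KL} deals with traces and band graphs.

Our first result is that the same bound holds at every level. It also gives the optimal bound on the
whole range $x\ge1$. Let $p(k)$ be the number of partitions of $k$.

\begin{thmA}[see Theorems \ref{thm:dominance} and \ref{thm:max}]
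For $1\le x<2$ and all $0\le i\le m$, the coefficient of $q^k$ in $r^q_{i,m}(x)$ has absolute value
at most $\kappa_k$. Its largest absolute value over all real $x\ge1$ and all $i,m$ is exactly
\[ K_k:=\begin{cases} p(k)&\text{if } k\le6,\\ \kappa_k&\text{if } k\ge7.\end{cases} \]
\end{thmA}

This turns the stabilization theorem into an analytic statement, on the largest possible disk.

\begin{thmB}[see Theorem \ref{thm:convergence}]
Every series $r^q_{i,m}(x)$ converges absolutely on the closed disk $|q|\le\rho$. If $x_n\to x$ with
$x>1$ irrational, then $r^q_{i,m}(x_n)\to r^q_{i,m}(x)$ uniformly on this disk and uniformly in $i$
and $m$. No polynomial $\Omega_m(\calG,q)$ vanishes on the disk. There is no larger disk about $0$
on which all the series converge.
\end{thmB}

Let $\rho_m(x)$ be the least radius of convergence of $r^q_{1,m}(x),\dots,r^q_{m,m}(x)$. One might
expect that for each fixed $m$ the function $\rho_m$ is minimized by the golden ratio. Our last
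result shows that this is false, and that the value $\rho$ occurs only at level one.

\begin{thmC}[see Theorems \ref{thm:twofifths} and \ref{thm:silver}]
If $m\ge2$, then $\rho_m(x)\ge2/5$ for all $x\ge1$. Moreover
$\rho_2(1+\sqrt2)<0.538$, while $\rho_2(\varphi)\ge0.54$.
\end{thmC}

The idea of using the golden series as a majorant, through its quadratic equation, is due to Etingof
and Ovsienko. Their proof uses trees built from a scalar continued fraction. At level $m$ the recursion
acts on $m$ series at once, and we instead find a set of vectors which it preserves. The cancellation
that makes this possible comes from quotients of $q$-binomial coefficients. The proof includes the case
$m=1$ and does not rely on the results of \cite{EO}.

Section \ref{sec:words} sets up the recursion. Section \ref{sec:majorants} collects inequalities
between power series. Theorem A is proved in Section \ref{sec:dominance}, and Theorems B and C in
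Section \ref{sec:convergence}.

\section{Matrix Products and Stabilization}\label{sec:words}

Fix $m\ge1$. Vectors have entries in $\mathbb{Z}[[q]]$, indexed by $0,\dots,m$. Define matrices $R$ and
$L$ by
\[ (Rv)_i=\sum_{j\le i}q^jv_j,\qquad (Lv)_i=\sum_{j\ge i}q^jv_j. \]
These are the matrices $R_m(q)$ and $L_m(q)$ of \cite{BOSZ}, with the rows and columns listed in reverse
order. Put $e=(1,0,\dots,0)^\top$, so that $Le=e$. When $v_0$ has constant term $1$, we write
$\langle v\rangle=v/v_0$. Both $R$ and $L$ preserve this condition on $v_0$.

Write $[n]=1+q+\dots+q^{n-1}$ and $B(a,k)=\binom{a+k}{k}_q$, with $B(a,k)=0$ for $k<0$. The
$q$-Pascal rule gives
\begin{equation}\label{eq:pascal}
\sum_{k=0}^nq^kB(a-1,k)=B(a,n).
\end{equation}
By induction, for $a,b\ge1$ we get the formulas of \cite[Section 3]{BOSZ},
\begin{equation}\label{eq:powers}
(R^a)_{ij}=q^{aj}B(a-1,i-j),\qquad (L^b)_{ij}=q^{(b-1)i+j}B(b-1,j-i).
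\end{equation}
Applying \eqref{eq:pascal} once more gives
\begin{align}
(LR^a)_{ij}&=q^{(a+1)j}\bigl(B(a,m-j)-B(a,i-j-1)\bigr),\label{eq:LRa}\\
(L^bR)_{ij}&=q^{bi+j}\bigl(B(b,m-i)-B(b,j-i-1)\bigr).\label{eq:LbR}
\end{align}

Each real $x\ge0$ has exactly one of the forms $y+1$ and $y/(y+1)$ with $y\ge0$. Record the letter $R$
in the first case and $L$ in the second, and repeat with $y$. We call the resulting infinite sequence
the \emph{word} of $x$. An irrational number $[a_1,a_2,\dots]$ has word $R^{a_1}L^{a_2}\cdots$, and $0$
has word $L^\infty$. A rational number $[a_1,\dots,a_n]$ has word $\omega L^\infty$, where
\[ \omega=R^{a_1}L^{a_2}\cdots R^{a_n}\quad(n\text{ odd}),\qquad
   \omega=R^{a_1}L^{a_2}\cdots L^{a_n-1}R\quad(n\text{ even}). \]
For rational $x\ge0$ we read $\omega$ as a matrix product and set $\br(x)=\langle\omega e\rangle$.
For $x\ge1$, the matrix formula of \cite[Sections 3 and 4]{BOSZ} says that $\omega e$ is the vector
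$(v_0,\dots,v_m)^\top$ of the introduction. (For even $n$, use that column $m$ of $L$ is $q^mRe$.)
Thus the entries $r_i(x)$ of $\br(x)$ are the $r^q_{i,m}(x)$, and $(\omega e)_m=\Omega_m(\calG,q)$.
By construction,
\begin{equation}\label{eq:rec}
\br(x+1)=R\,\br(x),\qquad \br\Bigl(\frac{x}{x+1}\Bigr)=\langle L\,\br(x)\rangle.
\end{equation}

We will use the stabilization theorem of \cite{BOSZ} in the following form.

\begin{lemma}\label{lem:stab}
If the words of two rational numbers $x,y\ge0$ have the same first $n$ letters, then
$\br(x)\equiv\br(y)\pmod{q^n}$.
\end{lemma}
\begin{proof}
We have $r_0=1$, and in \eqref{eq:rec} every $r_j$ with $j\ge1$ is multiplied by a positive power of
$q$. So each of the two maps turns a congruence modulo $q^n$ into one modulo $q^{n+1}$.
\end{proof}

The numbers whose words have a given prefix form an interval with endpoints in $\mathbb{Q}\cup\{\infty\}$.
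Hence for irrational $x$ the vectors $\br(y)$ have a coefficientwise limit $\br(x)$ as $y\to x$ through
the rationals. Lemma \ref{lem:stab} and \eqref{eq:rec} then hold for all real $x,y\ge0$.

\section{Majorants and $q$-Binomial Coefficients}\label{sec:majorants}

For power series $f=\sum f_kq^k$ and $g=\sum g_kq^k$, write $f\ll g$ if $|f_k|\le g_k$ for all $k$.
Such relations can be added and multiplied. Call $g$ \emph{increasing} if
$0\le g_0\le g_1\le\cdots$. The product of an increasing series with a series having nonnegative
coefficients is increasing. If $g$ is increasing, then $q^sg\ll q^tg$ for $s\ge t\ge0$; we refer to
this as \emph{lowering exponents}. For quotients we use the usual rule from the method of majorants.

\begin{lemma}\label{lem:div}
Suppose that $f\ll A$ and $g-1\ll E$, where $E(0)=0$. If $X$ has nonnegative coefficients and
$A+EX\ll X$, then $f/g\ll X$.
\end{lemma}
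\begin{proof}
We have $f/g\ll A/(1-E)$, and the series $X-A/(1-E)=(X-EX-A)/(1-E)$ has nonnegative coefficients.
\end{proof}

Our main majorant is the series $N=q+q^2+2q^3+4q^4+8q^5+17q^6+\cdots$ defined by
\[ N=q+(q+q^2)N+q^2N^2. \]
It is $qD$ in the notation of \cite{EO}. For $m=1$, \eqref{eq:rec} gives
$[\varphi]_q=1+q^2[\varphi]_q/(1+q[\varphi]_q)$, and therefore
\[ 1+qN=[\varphi]_{-q}=\sum_k\kappa_kq^k. \]
We also use the three rational series
\[ F=\frac1{1-q-q^2},\qquad J=1+q^2F,\qquad U=1+\frac{q^2}{1-q}. \]
The following identities are immediate:
\begin{gather}
N=\frac{q+q^2N+q^2N^2}{1-q}=\frac{q+qN+q^2N^2}{1-q^2}=qF+q^2FN^2,\label{eq:N}\\
F=J+qF=1+q+(2q^2+q^3)F,\qquad J=U+\frac{q^4F}{1-q},\qquad UJ=1+2q^2F.\label{eq:F}
\end{gather}
In particular $F$ and $N$ are increasing, $U\ll J\ll UJ\ll F$, and $q/(1-q)\ll qF\ll N$.

Finally, put $\Pi_3=\prod_{s\ge3}(1-q^s)^{-1}$, and define $\Pi$ and $V$ by
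\[ \Pi=1+qV=(1+q)(1+q^2)\Pi_3=\prod_{s\neq2,4}\frac1{1-q^s}=1+q+q^2+2q^3+2q^4+3q^5+\cdots. \]
So $\Pi$ counts the partitions in which $1$ and $2$ each occur at most once. It also counts those with
no part $2$ or $4$. It is increasing, and hence $\Pi\ll V$.

\begin{lemma}\label{lem:fib}
We have $\dfrac{\Pi}{(1-q^2)(1-q^4)}\ll F$ and $\dfrac{\Pi}{1-q^3}\ll\dfrac{V}{1-q^3}\ll F$.
\end{lemma}
\begin{proof}
Let $c_k$ count either all partitions of $k$, or those with no part $2$ or $4$. Then
$c_k\le c_{k-1}+c_{k-2}$ for $k\ge2$. Indeed, delete a part $1$ if there is one, and otherwise replace a
smallest part $s$ by $s-2$ ones; both operations are injective. The first series in the lemma is
$\sum p(k)q^k$, so the first claim follows. Since $V=1+q+2q^2+2q^3+\cdots$, we also get
$V\ll1+q+2q^2F=(1-q^3)F$.
\end{proof}

The next two lemmas bound the quotients of $q$-binomial coefficients which come from \eqref{eq:LRa} and
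\eqref{eq:LbR}. The first will be used for $a=1$.

\begin{lemma}\label{lem:y}
Let $y_j=(q^j-q^{m+1})/(1-q^{m+1})$, and for $1\le i,j\le m$ put
\[ \eta_{ij}=\sum_{k=1}^iq^{k-1}y_{\max(j,k)}, \]
so that $\eta_{1j}=y_j$. Then $\eta_{ij}\ll q^j/(1-q)$. If $m\ge2$, then $\eta_{i1}\ll qU$.
\end{lemma}
\begin{proof}
We have
\[ (1-q^{m+1})\eta_{ij}=\sum_{k=1}^iq^{k-1+\max(j,k)}-\sum_{k=1}^iq^{m+k}. \]
The exponents in the first sum are distinct and less than $m+i$, so those greater than $m$ cancel against
the second sum. What remains is $f-q^{m+1}g$, where $f$ and $g$ have degree at most $m$ and coefficients in
$\{0,1\}$. Hence $\eta_{ij}$ is a difference of two series with coefficients in $\{0,1\}$. It is divisible
by $q^j$. If $j=1$ and $m\ge2$, it has no $q^2$ term.
\end{proof}

\begin{lemma}\label{lem:u}
Fix $a\ge2$. For $n\ge0$ and $i\le n$, let $u^n_i=1-B(a,i-1)/B(a,n)$, so that $u^n_i=1$ for $i\le0$.
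\begin{enumerate}
\item[(a)] $B(a,k)/B(a,n)\ll\Pi$ for $0\le k\le n$, and $B(a,n-1)/B(a,n)\ll U$ for $n\ge2$.
\item[(b)] $u^n_i\ll q^iV$ for $1\le i\le n$.
\item[(c)] $\sum_{k=1}^iq^{k-1}u^n_k\ll qV$ for $1\le i\le n$. For $i=n$, this sum is $\ll q/(1-q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have
\[ \frac{B(a,k)}{B(a,n)}=\prod_{s=k+1}^n\frac{1-q^s}{1-q^{s+a}}. \]
After cancellation each factor $1-q^s$ occurs at most once, and those in the denominator have $s\ge3$.
Since $1-q^s\ll1+q^s\ll1/(1-q^s)$, the product is $\ll\Pi$. For $k=n-1$ it has coefficients $0,\pm1$, with
no linear term if $n\ge2$.

(b) For $i=1$ this follows from (a). For $i\ge2$, the same product gives
\[ u^n_i\ll(1+q^i)\prod_{s>i}\frac1{1-q^s}-1. \]
The right side counts nonempty partitions with parts at least $i$, at most one of which equals $i$.
Subtract $i-1$ from a smallest part. This is injective, and all the other parts are at least $3$. So the
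right side is $\ll q^{i-1}(\Pi-1)=q^iV$.

(c) The case $i=1$ of the first claim is (b). By \eqref{eq:pascal} the sum equals $[i]-G$, where
\[ G=\frac{B(a+1,i-1)}{B(a,n)}=\frac{1-q^i}{1-q^{a+1}}\prod_{s=i+1}^n\frac{1-q^s}{1-q^{s+a}}. \]
The factors in the numerator are distinct, and so are those in the denominator. Arguing as in (a), for
$i=2$ we get $G\ll(1+q^2)\Pi_3$, so $[2]-G\ll q+(1+q^2)\Pi_3-1\ll\Pi-1$. For $i\ge3$ we get $G\ll\Pi_3$,
and we use
\[ [i]-1\ll\frac{q+q^2+q^3}{1-q^3}\ll(q+q^2+q^3)\Pi_3=\Pi-\Pi_3. \]
Finally, for $i=n$ the sum is $(1-q^n)h$, where $h=1/(1-q)-1/(1-q^{a+1})$ has coefficients in $\{0,1\}$
and no constant term.
\end{proof}

\section{The Dominance Phenomenon}\label{sec:dominance}

In our notation, the theorem of Etingof and Ovsienko says that $[x]_q\ll N$ for $0<x<1$. The
following condition is the version of this inequality that can be proved by induction at level $m$.
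For a vector $v$ and $1\le i\le m$, put
\[ S_i(v)=\sum_{k=1}^iq^{k-1}v_k. \]
Thus $S_1(v)=v_1$, $(Rv)_i=v_0+qS_i(v)$, and $(Lv)_0=v_0+qS_m(v)$.

\begin{definition}
A vector $\ell$ with $\ell_0=1$ is \emph{admissible} if
\[ S_i(\ell)\ll N\quad\text{and}\quad\ell_i\ll q^{i-1}N\qquad\text{for }1\le i\le m. \]
\end{definition}

We will show that $\ell\mapsto\langle L^bR^a\ell\rangle$ preserves admissibility for all $a,b\ge1$. We
begin with estimates for $LR^a\ell$ before normalization. Put
\[ \tau=\frac1{(1-q)(1-q^3)},\qquad\theta=U+q^3\tau. \]

\begin{lemma}\label{lem:linear}
Let $m\ge2$, let $\ell$ be admissible, and let $w=LR^a\ell/B(a,m)$.
\begin{enumerate}
\item[(a)] If $a=1$, then $w_0-1\ll q^2\theta N$ and $S_i(w)\ll qU+q^2\theta N$, and for $i\ge2$,
\[ q^{1-i}w_i\ll\frac{q+q^2N}{1-q}+q^7\tau N. \]
\item[(b)] If $a\ge2$, then $w_0-1\ll q^3JN$, and for $i\ge1$,
\[ S_i(w),\ q^{1-i}w_i\ \ll\ qV+q^3(FJ+q^3F^2)N,\qquad S_m(w)\ll\frac q{1-q}+q^3UJN. \]
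\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:LRa}, $w_i=\sum_{j=0}^mq^jy_{\max(i,j)}\ell_j$. Hence
\[ w_0-1=\sum_{j\ge1}q^j\eta_{1j}\ell_j,\qquad S_i(w)=\eta_{i1}+\sum_{j\ge1}q^j\eta_{ij}\ell_j. \]
By Lemma \ref{lem:y}, $\eta_{i1}\ll qU$, and each of the two sums is
\[ \ll q^2UN+\sum_{j\ge2}\frac{q^{3j-1}N}{1-q}=q^2\theta N. \]
Also
\begin{equation}\label{eq:tail}
w_i=y_i\bigl(1+qS_i(\ell)\bigr)+\sum_{j>i}q^jy_j\ell_j,
\end{equation}
which is $\ll q^i(1+qN)/(1-q)+q^{3i+2}\tau N$. The last claim follows by lowering exponents.

(b) By \eqref{eq:LRa},
\[ w_i=\sum_{j=0}^mg_j\,u^{m-j}_{i-j},\qquad\text{where}\quad
   g_j=q^{(a+1)j}\frac{B(a,m-j)}{B(a,m)}\,\ell_j. \]
Here $g_0=1$. Lemma \ref{lem:u}(a) and lowering exponents give $g_1\ll q^3UN$, and
$g_j\ll q^{4j-1}\Pi N$ for $j\ge2$. By Lemma \ref{lem:fib}, $\sum_{j\ge2}q^{4j-1}\Pi\ll q^7F$. Therefore
\[ w_0-1=\sum_{j\ge1}g_j\ll q^3(U+q^4F)N\ll q^3JN. \]

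Next, $S_i(w)=\sum_jg_j\sigma_{ij}$, where
\[ \sigma_{ij}=[\min(i,j)]+q^j\sum_{k=1}^{i-j}q^{k-1}u^{m-j}_k \]
and the sum is empty for $i\le j$. Lemma \ref{lem:u}(c) and $V\ll F$ give $\sigma_{i0}\ll qV$,
$\sigma_{i1}\ll J$, and $\sigma_{ij}\ll J/(1-q)$ for $j\ge2$. By \eqref{eq:F},
\[ S_i(w)\ll qV+q^3J\Bigl(U+\frac{q^4F}{1-q}\Bigr)N=qV+q^3J^2N\ll qV+q^3FJN. \]
For $i=m$ the same lemma gives $\sigma_{m0}\ll q/(1-q)$, $\sigma_{m1}\ll U$, and
$\sigma_{mj}\ll1/(1-q)$. So
\[ S_m(w)\ll\frac q{1-q}+q^3\Bigl(U^2+\frac{q^4F}{1-q}\Bigr)N\ll\frac q{1-q}+q^3UJN. \]

Finally, the term $q^{1-i}g_ju^{m-j}_{i-j}$ is majorized by $qV$ if $j=0$, by $q^3VUN$ if $j=1$, and by
$q^{3j}V\Pi N$ if $j\ge2$. For $j<i$ this is Lemma \ref{lem:u}(b), and for $j\ge i$ it follows by lowering
exponents. Summing and using Lemma \ref{lem:fib},
\[ q^{1-i}w_i\ll qV+q^3\Bigl(VU+\frac{q^3V\Pi}{1-q^3}\Bigr)N\ll qV+q^3(FJ+q^3F^2)N.\qedhere \]
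\end{proof}

For $m=1$ the same vector $w$ satisfies $w_0-1=q^{a+1}\ell_1/[a+1]$ and $w_1=w_0-1/[a+1]$. The series
$1/[a+1]$ has coefficients $0,\pm1$, so
\begin{equation}\label{eq:m1}
w_0-1\ll\frac{q^{a+1}N}{1-q},\qquad w_1\ll\frac{q+q^{a+1}N}{1-q}\qquad(m=1,\ a\ge1).
\end{equation}

\begin{lemma}\label{lem:b1}
If $\ell$ is admissible, then so is $\langle LR^a\ell\rangle$ for every $a\ge1$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:div} with $g=w_0$ and $X=N$, taking for $f$ each of $S_i(w)$ and $q^{1-i}w_i$.
For $m=1$, its hypothesis follows from \eqref{eq:m1} and the first form of \eqref{eq:N} by lowering
exponents. Assume now that $m\ge2$.

Let $a=1$. Since $(1+q)/(1-q^3)\ll1+N$, we have $(q^2+q^3)\tau N\ll q^2N(1+N)/(1-q)\ll N$. As
$U+q=1/(1-q)$, this gives
\[ (\theta+q^4\tau)N\ll\frac N{1-q}. \]
Together with $q^7\tau N\ll q^6\tau N^2$, it shows that both
\[ qU+q^2\theta N+q^2\theta N^2\qquad\text{and}\qquad\frac{q+q^2N}{1-q}+q^7\tau N+q^2\theta N^2 \]
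are majorized by $(q+q^2N+q^2N^2)/(1-q)=N$, as required.

Let $a\ge2$. The last form of \eqref{eq:N} gives $qF+q^4F^2\ll N$, so $q(FJ+q^3F^2)\ll JN$. Therefore
\[ qV+q^3(FJ+q^3F^2)N+q^3JN^2\ll qF+q^2(J+qF)N^2=N.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:a1}
If $\ell$ is admissible, then so is $\langle L^bR\ell\rangle$ for every $b\ge2$.
\end{lemma}
\begin{proof}
Let $z=L^bR\ell/B(b,m)$. We use Lemma \ref{lem:u} with $b$ in place of $a$. By \eqref{eq:LbR} and
Lemma \ref{lem:fib},
\[ z_0-1=\sum_{j\ge1}q^ju^m_j\ell_j\ll\frac{q^2VN}{1-q^3}\ll q^2FN. \]
For $i\ge1$, put $\pi_i=B(b,m-i)/B(b,m)$. Then
\[ z_i=q^{bi}\Bigl(\pi_i\bigl(1+qS_m(\ell)\bigr)-\sum_{j>i}q^j\ell_j\frac{B(b,j-i-1)}{B(b,m)}\Bigr). \]
We claim that
\begin{equation}\label{eq:z}
S_i(z),\ q^{1-i}z_i\ \ll\ q^bF(1+qN).
\end{equation}
For $m=1$ the sum over $j$ is empty, and this follows from $\pi_1\ll\Pi\ll F$. For $m\ge2$ we have
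$\pi_1\ll U$ and $\pi_i\ll\Pi$. The sum over $j$ is majorized by $q^{2i+1}N\Pi/(1-q^2)$, and hence by
$(1+qN)q^{2i}\Pi/(1-q^2)$. Lowering exponents, and then using Lemma \ref{lem:fib} and \eqref{eq:F}, we get
\begin{align*}
S_i(z)&\ll q^b(1+qN)\Bigl(U+\frac{q^3\Pi}{1-q^3}+\frac{q^2\Pi}{(1-q^2)(1-q^4)}\Bigr)\\
      &\ll q^b(1+qN)(J+q^3F+q^2F)=q^b(1+qN)(F-q).
\end{align*}
Likewise $q^{1-i}z_i\ll q^b(1+qN)\Pi/(1-q^2)$. This proves \eqref{eq:z}.

Now $q^bF\ll q^2F$, and we apply Lemma \ref{lem:div} with $g=z_0$ and the smaller target $X=N-q$. Its
hypothesis holds because
\[ q^2F(1+qN)+q^2FN(N-q)=q^2F+q^2FN^2\ll q(F-1)+q^2FN^2=N-q.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:ab}
If $\ell$ is admissible, then so is $\langle L^bR^a\ell\rangle$ for all $a,b\ge2$.
\end{lemma}
\begin{proof}
Call a vector $v$ \emph{small} if $v_0=1$ and $v_i\ll q^iN$ for $i\ge1$. A small vector is admissible,
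since $qN/(1-q^2)\ll N$ by \eqref{eq:N}. If $v$ is small, then for $i\ge1$,
\[ (Lv)_0-1\ll\frac{q^2N}{1-q^2},\qquad q^{1-2i}(Lv)_i\ll\frac{qN}{1-q^2}. \]
By Lemma \ref{lem:div} and the second form of \eqref{eq:N}, $\langle Lv\rangle_i\ll q^{2i-1}N$. So
$\langle Lv\rangle$ is small again. It therefore suffices to show that $v=\langle L^2R^a\ell\rangle$ is small.

With $w=LR^a\ell/B(a,m)$ as before, we have
\[ \frac{v_1}q=\frac{S_m(w)}{w_0+qS_m(w)},\qquad w_0-1\ll q^3\gamma N,\qquad
   S_m(w)\ll\frac q{1-q}+q^3\delta N. \]
Here $(\gamma,\delta)=(J,UJ)$ if $m\ge2$, by Lemma \ref{lem:linear}(b), and $\gamma=\delta=1/(1-q)$ if
$m=1$, by \eqref{eq:m1}. Lemma \ref{lem:div} will give $v_1\ll qN$ once we know that
\[ \frac{q+q^2N}{1-q}+q^2N\bigl(q\delta+(q\gamma+q^2\delta)N\bigr)\ll N. \]
By the first form of \eqref{eq:N}, it is enough to show that
\begin{equation}\label{eq:key}
q\delta+(q\gamma+q^2\delta)N\ll\frac N{1-q}.
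\end{equation}
For $m=1$ this follows from $q+(q+q^2)N\ll N$. For $m\ge2$ we have $q\delta\ll qF$ and
\[ q\gamma+q^2\delta=q+q^2+q^3F+2q^4F=\frac q{1-q}+q^2F\Bigl(2q^2+\frac{q^3}{1-q}\Bigr). \]
Lowering one exponent gives $\bigl(2q^2+q^3/(1-q)\bigr)N\ll qN/(1-q)\ll N^2$. So the left side of
\eqref{eq:key} is majorized by $qF+q^2FN^2+qN/(1-q)=N/(1-q)$.

It remains to bound $v_i$ for $i\ge2$. The vector $\ell'=\langle w\rangle$ is admissible by Lemma
\ref{lem:b1}, and $1/(L\ell')_0=1-v_1$. By the second form of \eqref{eq:N},
\[ v_i=(1-v_1)\sum_{j\ge i}q^j\ell'_j\ll q^{2i-2}\,\frac{qN(1+qN)}{1-q^2}\ll q^{2i-2}N\ll q^iN.\qedhere \]
\end{proof}

We can now prove Theorem A. Write $(q;q)_n=\prod_{s=1}^n(1-q^s)$.

\begin{theorem}\label{thm:dominance}
For every $m\ge1$ and every real $0\le y<1$, the vector $\br(y)$ is admissible. If $a\ge1$ is an integer
and $a\le x<a+1$, then for $0\le i\le m$,
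\[ r^q_{i,m}(x)-\binom{a+i-1}{i}_q\ \ll\ \frac{q^aN}{(q;q)_{a-1}}. \]
In particular, $r^q_{i,m}(x)\ll1+qN=\sum_k\kappa_kq^k$ for $1\le x<2$.
\end{theorem}
\begin{proof}
The vector $e$ is admissible. The word of a rational $y\in[0,1)$ consists of finitely many blocks $L^bR^c$
with $b,c\ge1$, followed by $L^\infty$. So $\br(y)$ is admissible by Lemmas \ref{lem:b1}--\ref{lem:ab}.
Admissibility passes to coefficientwise limits, which covers irrational $y$.

Let $\ell=\br(x-a)$. Then $\br(x)=R^{a-1}(R\ell)$, where $R\ell-Re$ has entries
$0,qS_1(\ell),\dots,qS_m(\ell)$. This proves the case $a=1$. For $a\ge2$, \eqref{eq:powers} gives
\[ r_i(x)-B(a-1,i)=\sum_{j=1}^iq^{(a-1)j}B(a-2,i-j)\,qS_j(\ell)
   \ll\frac{q^{a-1}}{1-q^{a-1}}\cdot\frac{qN}{(q;q)_{a-2}}.\qedhere \]
\end{proof}

\begin{example}
For $m=2$, the vector $\ell=\br(2/3)=\langle LR^2e\rangle$ has
\[ \ell_1=1-\frac1{(1+q^2)(1+q+q^2)}=q+q^2-2q^3+\cdots,\qquad\ell_2=\frac{q^2}{1+q^2}. \]
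So $r^q_{1,2}(5/3)=1+q\ell_1$ attains the bound $\kappa_k$ for all $k\le4$. The coefficients of $q^3$ in
$\ell_1$, $q\ell_2$, and $N$ are $-2$, $1$, and $2$. Thus $S_2(\ell)\ll N$ holds only because of cancellation.
\end{example}

\begin{theorem}\label{thm:max}
For every $k\ge0$, the largest absolute value of the coefficient of $q^k$ in $r^q_{i,m}(x)$, over all real
$x\ge1$ and all $i,m$, is $K_k$.
\end{theorem}
\begin{proof}
The value $\kappa_k$ is attained by $r^q_{1,1}(\varphi)$. The value $p(k)$ is attained by
$r^q_{k,m}(k+1)=\binom{2k}{k}_q$ for any $m\ge k$. It remains to prove the upper bound.

Let $a=\lfloor x\rfloor$. By Theorem \ref{thm:dominance}, $r_i(x)\ll(1+q^aN)/(q;q)_{a-1}$. For $a\ge6$ we
replace this majorant by the larger series $(1+q^6N)/(q;q)_\infty$. The first ten coefficients are as follows.
\[
\begin{array}{c|rrrrrrrrrr}
k      &0&1&2&3&4&5&6&7&8&9\\ \hline
a=1    &1&0&1&1&2&4&8&17&37&82\\
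a=2    &1&1&1&2&3&5&9&17&34&71\\
a=3    &1&1&2&2&4&5&9&14&26&48\\
a=4    &1&1&2&3&4&6&9&13&21&35\\
a=5    &1&1&2&3&5&6&10&13&20&29\\
a\ge6  &1&1&2&3&5&7&11&16&24&35\\ \hline
K_k    &1&1&2&3&5&7&11&17&37&82
\end{array}
\]
This proves the bound for $k\le9$. For $k\ge10$ we induct on $a$, the case $a=1$ being known. Since
$r_i(x+1)=1+\sum_{j=1}^iq^jr_j(x)$, it suffices to show that $K_0+\dots+K_{k-1}\le K_k$ for $k\ge10$.

For $k=10$ this reads $166\le185$. It persists because $\kappa_{k+1}\ge2\kappa_k$ for $k\ge3$. Indeed,
$q+qN\ll N$ gives $N-q=qN(1+q+qN)\ll qN(1+N)$, and so
\[ 2qN-q^2\ll qN+q^2N(1+N)\ll N.\qedhere \]
\end{proof}

\section{The Convergence Phenomenon}\label{sec:convergence}

As in the case $m=1$ \cite{EO}, convergence follows from dominance. Theorem B is contained in the following
statement, since numbers tending to an irrational $x$ share longer and longer prefixes with its word.

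\begin{theorem}\label{thm:convergence}
Let $m\ge1$, $0\le i\le m$, and $|q|\le\rho$.
\begin{enumerate}
\item[(a)] The sum $\sum_kK_k\rho^k$ is finite, and $r^q_{i,m}(x)$ converges absolutely for all $x\ge1$.
Moreover $\rho_1(\varphi)=\rho$.
\item[(b)] If the words of $x,y\ge1$ have the same first $n$ letters, then
\[ \bigl|r^q_{i,m}(x)-r^q_{i,m}(y)\bigr|\le2\sum_{k\ge n}K_k|q|^k. \]
\item[(c)] $\Omega_m(\calG,q)\ne0$ for every border strip $\calG$.
\end{enumerate}
\end{theorem}
\begin{proof}
Solving the quadratic equation gives
\[ N=\frac{1-q-q^2-\sqrt{(1-3q+q^2)(1+q+q^2)}}{2q^2}. \]
So $N$ has radius exactly $\rho$, as was shown in \cite{LMOV}, and it stays bounded as $q$ increases to
$\rho$. Its coefficients are nonnegative, so it converges at $\rho$. Now (a) and (b) follow from Theorem
\ref{thm:max} and Lemma \ref{lem:stab}.

For (c), write $\Omega_m(\calG,q)=(R\omega'e)_m=(L\omega'e)_0$ for a finite word $\omega'$. Then
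\begin{equation}\label{eq:zero}
L\omega'e=\Omega_m(\calG,q)\,\br(y)
\end{equation}
for a rational $y\in[0,1)$. The vector $\br(y)$ is admissible, so its entries converge absolutely for
$|q|\le\rho$. The left side of \eqref{eq:zero} is nonzero for $q\ne0$, because $R$ and $L$ are then
invertible. Finally $\Omega_m(\calG,0)=1$.
\end{proof}

For $m\ge2$, the estimates of Lemma \ref{lem:linear} leave enough room to reach a larger disk.

\begin{theorem}\label{thm:twofifths}
If $m\ge2$, then $\rho_m(x)\ge2/5$ for all $x\ge1$, and no $\Omega_m(\calG,q)$ vanishes for $|q|\le2/5$.
\end{theorem}
\begin{proof}
Fix a complex number $q$ with $0<t=|q|\le2/5$, and let $X=5/4$. Let $\mathcal{A}$ be the set of
$\ell\in\mathbb{C}^{m+1}$ with $\ell_0=1$, $|S_i(\ell)|\le X$, and $|\ell_i|\le t^{i-1}X$ for $1\le i\le m$.
We claim that the maps $\ell\mapsto\langle LR^a\ell\rangle$, for $a\ge0$, are defined on $\mathcal{A}$ and
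preserve it. For $w=LR^a\ell/B(a,m)$ we will show that $|w_0-1|\le E$, and that $|S_i(w)|$ and
$t^{1-i}|w_i|$ are at most $A$, with the following constants.
\[
\begin{array}{c|ccc}
 &a=0&a=1&a\ge2\\ \hline
E&0.5&0.2762&0.11\\
A&0.57&0.9033&1.1
\end{array}
\]
In each column $A/(1-E)<X$, so the claim will follow. All the bounds below increase with $t$, and we evaluate
them at $t=2/5$.

For $a=0$ we have $|w_0-1|\le tX$, and $t^{1-i}|w_i|\le t^2X/(1-t^2)$ for $i\ge2$. Also
\[ |S_i(w)|=\Bigl|qS_m(\ell)+\sum_{j\ge2}q^j\bigl([\min(i,j)]-1\bigr)\ell_j\Bigr|
   \le tX+\frac{t^4X}{(1-t)(1-t^2)}<0.57. \]

The proof of Lemma \ref{lem:linear} uses $N$ only through the triangle inequality and the lowering of
exponents. So its conclusions hold for absolute values, with $N$ replaced by $X$ and the other series
evaluated at $t$. For $a\ge2$ this gives the third column, because $F=25/11$, $J=15/11$, and
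\[ 1+tV=\Pi\le\frac1{(1-t)(1-t^3)\bigl(1-t^5/(1-t)\bigr)}<1.82. \]
For $a=1$ we have $U=19/15$ and $\theta<1.381$, so $|w_0-1|<0.2762$ and $|S_i(w)|<0.79$. For the entries
with $i\ge2$ we use $|y_j|\le t^j(1+t)/(1-t^3)<\frac32t^j$ in \eqref{eq:tail}, which gives
\[ t^{1-i}|w_i|\le\frac{3t}2\Bigl(1+tX+\frac{t^6X}{1-t^3}\Bigr)<0.9033. \]

Since $e\in\mathcal{A}$, for rational $y\in[0,1)$ the rational functions $r_i(y)$ have no pole in
$|q|\le2/5$ and are bounded there by $X$. By Cauchy's inequality, their coefficients of $q^k$ are at most
$X(5/2)^k$ in absolute value. By stabilization the same holds for irrational $y$. The matrix $R$ has
polynomial entries, so $\rho_m(x)\ge2/5$ for all $x\ge1$. The statement about zeros follows from
\eqref{eq:zero} as before.
\end{proof}

Finally we show that the golden ratio is not extremal at level two.

\begin{theorem}\label{thm:silver}
We have $\rho_2(\varphi)\ge0.54$ and $\rho_2(1+\sqrt2)<0.538$.
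\end{theorem}
\begin{proof}
The two numbers have words $(R^nL^n)^\infty$ with $n=1$ and $n=2$. By \eqref{eq:rec}, $\br(x)$ is an
eigenvector of $R^nL^n$ with eigenvalue $\lambda=(R^nL^n\br(x))_0=1+O(q)$. Put $s=q+q^{-1}$. Expanding the
$3\times3$ determinants shows that $\mu=q^{-2n}\lambda$ is a root of
$\chi=\mu^3-\alpha\mu^2+\beta\mu-1$, where
\begin{align*}
n=1:&\qquad\alpha=s^2+s,&\beta&=\alpha-1,\\
n=2:&\qquad\alpha=s^4+s^3-s^2,&\beta&=\alpha-s(s+2)=s(s+1)(s^2-2).
\end{align*}
The discriminant of $\chi$ is $\Delta(s)=\alpha^2\beta^2-4\alpha^3-4\beta^3+18\alpha\beta-27$.

\smallskip
\emph{The case $n=1$.} At $q=0$ the eigenvalue $1$ is simple, so $\lambda$ converges near $0$. Here
$\Delta=(\alpha^2-5\alpha+3)^2-32$, whose zeros to three decimal places are
\[ s=1.895,\quad-2.895,\quad-0.5\pm0.484\,\ii,\quad1.219\pm0.451\,\ii,\quad-2.219\pm0.451\,\ii. \]
We have $|s-2|+|s+2|=2(|q|+|q|^{-1})$. This exceeds $4.78$ for $0<|q|<0.54$, and it is less than $4.75$ at
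every zero except $-2.895$. So $\lambda$ continues analytically along every radius of the disk $|q|<0.54$,
except possibly the negative real one.

On that radius, write $\chi=0$ as $\alpha=\mu+1-1/(\mu^2-\mu)$. The right side maps $(1,\infty)$ onto
$\mathbb{R}$ and has positive derivative, and $\mu>1$ for small real $q\ne0$. So $\lambda$ continues along
this radius too. Hence its series converges in the whole disk. It has no zero there, since $\det(RL)=q^6$
and $\lambda(0)=1$. The relations
\[ r_1(\varphi)=1+q(1-1/\lambda),\qquad q^2r_2(\varphi)=\lambda-1-qr_1(\varphi) \]
now give $\rho_2(\varphi)\ge0.54$.

\smallskip
\emph{The case $n=2$.} Let $H$ be the half-plane $\operatorname{Im}s>1.325$. Direct evaluation, rounded to the
nearest Gaussian integer, gives
\[ \Delta(-0.1+1.3\,\ii)\approx112+168\,\ii,\qquad\Delta(-0.1+1.35\,\ii)\approx102+6\,\ii. \]
The polynomial $\Delta$ is smaller in absolute value at the second point. So one of its zeros, say $s_0$, is
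closer to the second point than to the first. This means that $s_0\in H$.

Let $s\in H$ and $h=\operatorname{Im}s$. The triangle with vertices $s,\pm\sqrt2$ has area $\sqrt2h$, so
$|s^2-2|\ge2\sqrt2h$. Consequently
\[ |\beta|\ge2\sqrt2h^3>6.5,\qquad\frac{|\alpha-\beta|}{|\beta|}\le\frac{1+1/h}{2\sqrt2h}<\frac12. \]
On the circle $|\mu|=1/3$ we therefore have $|\mu^3-\alpha\mu^2-1|\le28/27+|\beta|/6<|\beta\mu|$. By
Rouch\'e's theorem, $\chi$ has no root on this circle and exactly one root $\mu_3$ inside it. This root is
simple, and so it is holomorphic on $H$.

Suppose that $\rho_2(1+\sqrt2)\ge0.538$. For $s\in H$, take the solution of $q+q^{-1}=s$ with $|q|<1$. Then
$|q|^{-1}-|q|\ge h$, which forces $|q|<0.538$. Thus $\mu_1=q^{-4}\lambda$ is holomorphic on $H$. It is large
when $h$ is large, so it stays outside the circle. Hence the third root $\mu_2=\alpha-\mu_1-\mu_3$ is
holomorphic on $H$ as well. At $s_0$ we must have $\mu_1=\mu_2$, and so $|\mu_1|^2=1/|\mu_3|>3$ there.

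On the other hand, differentiating $\chi=\prod_j(\mu-\mu_j(s))$ in $s$ at this double root gives
$\alpha'\mu_1=\beta'=\alpha'-2(s+1)$. The polynomial $\alpha'=s(4s^2+3s-2)$ has real zeros, so
$|\alpha'|\ge4h^2|s|>7|s|$. Also $|2(s+1)|\le2(1+1/h)|s|<3.6|s|$. Therefore $|\mu_1(s_0)|<1.6<\sqrt3$, a
contradiction.
\end{proof}

\begin{remark}
Theorems A and B are optimal among bounds that hold for all $m$. We have not determined
$\inf_x\rho_m(x)$ for any single $m\ge2$. For $m=2$, Theorem C places it in $[0.4,\,0.538)$, and we do not
know whether it is attained at $1+\sqrt2$.
\end{remark}

\end{document}
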